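# A short proof of the prescribed-singularity theorem for complex Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Nguyen proved that the complex Hessian equation on a compact Kähler manifold is uniquely solvable in the relative full mass class of every model potential. We give a short proof of this theorem in full generality. It rests on one statement: every potential $\psi$ lies above a subsolution for any non-polar measure whose mass is less than that of $\psi$. This follows from the unconstrained equation and one application of the comparison principle. Existence, uniqueness and the Hodge index inequality then take one paragraph each. We use no contact-set theorem, energy functional, metric on potentials or relative a priori estimate. An appendix derives the unconstrained equation from the smooth one.

## 1. Introduction

### 1.1. The theorems

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$ with $\int_X\omega^n=1$, and fix $1\le m\le n$. Let $\mathcal S\subset L^1(X)$ be the set of $\omega$-$m$-subharmonic functions. For $u,v\in\mathcal S$ and $k>0$ we write
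$$u^k=\max(u,-k),\qquad u\preceq v\iff u\le v+C\ \text{ for some constant }C .$$
A set is *polar* if it lies in $\{u=-\infty\}$ for some $u\in\mathcal S$. A *non-polar measure* is a finite positive Borel measure that vanishes on polar sets.

For bounded $u_1,\dots,u_m\in\mathcal S$ put
$$H(u_1,\dots,u_m)=(\omega+dd^cu_1)\wedge\dots\wedge(\omega+dd^cu_m)\wedge\omega^{n-m}.$$
For arbitrary $u_p\in\mathcal S$, the non-polar product is the increasing limit
$$H(u_1,\dots,u_m)=\lim_{k\to\infty}\mathbf 1_{\{\min_p u_p>-k\}}\,H(u_1^k,\dots,u_m^k).$$
Its total mass is denoted by $M(u_1,\dots,u_m)$. When all $u_p$ equal $u$, we write $H(u)$ and $M(u)$. For $\phi\in\mathcal S$ set
$$P[\phi]=\big(\sup\{w\in\mathcal S: w\le0,\ w\preceq\phi\}\big)^*,\qquad \mathcal E_\phi=\{u\in\mathcal S: u\preceq\phi,\ M(u)=M(\phi)\},$$
where $*$ denotes upper semicontinuous regularization.

The main theorem of Lu and Nguyen is the following.

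**Theorem 1** ([LN22, Theorem 1.2]). *Let $\phi\in\mathcal S$ satisfy $P[\phi]=\phi$, and let $\mu$ be a non-polar measure with $\mu(X)=M(\phi)>0$. Then there is a unique $u\in\mathcal E_\phi$ with $\sup_Xu=0$ and $H(u)=\mu$.*

We also reprove the other two principal results of that paper.

**Theorem 2** ([LN22, Theorems 1.1 and 1.3]). *Let $u_p,v_p\in\mathcal S$ for $1\le p\le m$.*

*(a) If $u_p\preceq v_p$ for all $p$, then $M(u_1,\dots,u_m)\le M(v_1,\dots,v_m)$.*

*(b) $M(u_1,\dots,u_m)\ge\prod_{p=1}^m M(u_p)^{1/m}$.*

### 1.2. Known proofs

For smooth data the equation was solved by Yau when $m=n$, and by Dinew–Kołodziej [DK17], building on Hou–Ma–Wu [HMW10], for all $m$. The unconstrained case $\phi=0$ is due to Guedj–Zeriahi [GZ07] and Dinew [Din09] when $m=n$, and to Lu–Nguyen [LN15] and Dinew–Lu [DL15] for all $m$.

For singular $\phi$, the proofs I know first develop a potential theory relative to $\phi$.

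* For $m=n$, Theorem 1 is due to Darvas–Di Nezza–Lu [DDL18, DDL21]. The proof in [DDL21] uses supersolutions and a relative Kołodziej estimate. The streamlined proof in [DDL23] is variational and needs integration by parts for non-pluripolar products.
* For general $m$, the proof in [LN22] starts from the case $\phi=0$ and takes lower envelopes of supersolutions. To keep these from collapsing to $-\infty$, it constructs a complete metric on the energy class $\mathcal E^1$ and proves several subextension theorems. It also needs a contact-set theorem for envelopes and Cegrell's decomposition of measures. Uniqueness uses the envelopes of $bu-(b-1)v$ and the mixed Hessian inequality.
* Recent work extends the theory to settings not considered here. Alehyane–Lu–Salouf [ALS25] and Li [Li26] treat $m=n$ on Hermitian manifolds, using envelopes, domination principles and convergence in capacity. Pang–Sun–Wang–Zhou [PSWZ26] construct full mass solutions in $(\omega,m)$-big classes by a Perron method that uses [LN15].

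For $m=n$, Theorem 2(a) is due to [WN19, DDL18] and Theorem 2(b) to [DDL21]. Short proofs of mass monotonicity are already known; see [Lu21], [DDP25] and [PSWZ26, Lemma 2.5].

### 1.3. What is new

Our proof rests on the following statement.

**Proposition 3.** *Let $\psi\in\mathcal S$, and let $\mu$ be a non-polar measure with $\mu(X)<M(\psi)$. Then there is $u\in\mathcal S$ with $u\le\psi$ and $H(u)\ge\mu$.*

This could be deduced from the full theory of [LN22]. What is new, to my knowledge, is its direct proof in Section 3, and the deduction from it of existence, uniqueness and Theorem 2(b). These arguments replace all the relative theory listed above. No result of [LN22] is used.

The simplification comes from working with subsolutions. Supersolutions are combined by lower envelopes, which can collapse, so they need lower bounds. Normalized subsolutions form a compact set in $L^1$. They need only an upper bound, and the comparison principle supplies it.

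Several ideas are borrowed. Forcing singularities by placing mass near them is Demailly's mass concentration method [Dem93]. Our auxiliary equation (4) is a variant of the one in [DDL21, LN22]; in [LN22] the truncated measure carries a coefficient $a<1$ in order to produce a lower bound. Proving uniqueness with an auxiliary potential and the mixed inequality goes back to [Din09]. The lemmas of Section 2 are known in substance, and we prove them for completeness.

## 2. Standard tools

### 2.1. Quoted facts

Facts (F1)–(F3) are the basic Bedford–Taylor calculus for $\mathcal S$; see [Lu13] and [LN15, §§2–4].

**(F1)** The set $\mathcal S$ is convex, contains $0$, and is stable under maxima and addition of constants. Each $u\in\mathcal S$ satisfies $u(x)=\lim_{r\to0}\operatorname{ess\,sup}_{B(x,r)}u$, so an a.e. inequality between elements of $\mathcal S$ holds everywhere. Each set $\{u\in\mathcal S:\sup_Xu=c\}$ is compact in $L^1$.

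**(F2)** Let $u_j\in\mathcal S$ be uniformly bounded above and converge in $L^1$ to $u\in\mathcal S$. Then the functions $U_j=(\sup_{i\ge j}u_i)^*$ lie in $\mathcal S$ and decrease to $u$. Moreover $U_j=\sup_{i\ge j}u_i$ outside a polar set.

**(F3)** For *bounded* functions, $H(u_1,\dots,u_m)$ is a non-polar probability measure. It is symmetric, affine in each argument, and unchanged by adding constants. The map $u\mapsto H(u)$ is weakly continuous along uniformly bounded sequences that decrease, or increase a.e., to their limit. Finally, $H$ is local:
$$H\big(\max(u_1,v_1),\dots,\max(u_m,v_m)\big)=H(u_1,\dots,u_m)\quad\text{on }\bigcap_p\{u_p>v_p\}.\tag{1}$$

We use two further results, both of which are also inputs of [LN22].

**(F4) Mixed inequality** [DL15]. Let $\mu$ be non-polar and let $c_p\ge0$ be constants. If *bounded* $u_p\in\mathcal S$ satisfy $H(u_p)\ge c_p\mu$, then $H(u_1,\dots,u_m)\ge(c_1\cdots c_m)^{1/m}\mu$.

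**(F5) The unconstrained equation** [LN15, Theorem 1.3]. Every non-polar probability measure equals $H(u)$ for some $u\in\mathcal S$.

Fact (F4) is needed only for uniqueness and for Theorem 2(b). Fact (F5) is reproved in the Appendix.

### 2.2. Unbounded functions

Let $u_p\in\mathcal S$ be arbitrary and put $O_k=\{\min_pu_p>-k\}$. By (1) and the definition of $H$,
$$H(u_1,\dots,u_m)=H(u_1^k,\dots,u_m^k)\quad\text{on }O_k,\tag{2}$$
and $H(u_1,\dots,u_m)$ is a non-polar measure of mass at most $1$.

It follows that (1) and (F4) hold for unbounded functions. For (1), apply the bounded case to $u_p^k$ and $v_p^k$. For (F4), apply it to $u_p^k$ and $\mathbf 1_{O_k}\mu$. In both cases, use (2) and let $k\to\infty$.

For a finite convex combination $w=\sum t_pu_p$ we also have
$$H(w)=\sum_{p_1,\dots,p_m}t_{p_1}\cdots t_{p_m}H(u_{p_1},\dots,u_{p_m}).\tag{3}$$
Indeed, we may assume $u_p\le0$ and $t_p>0$. Given $k$, choose $l$ with $lt_p\ge k$ for all $p$, and put $w'=\sum t_pu_p^l$. Then $w^k=(w')^k$ and $\{w>-k\}\subset\{\min_pu_p>-l\}$. By (2), identity (3) on $\{w>-k\}$ is the corresponding identity for the bounded function $w'$. Neither side of (3) charges $\{w=-\infty\}$.

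### 2.3. Three lemmas

**Lemma 4 (comparison).** *Let $u,v\in\mathcal S$. Assume that $M(\max(u,v-\varepsilon))\le M(u)$ for all $\varepsilon>0$; this is automatic if $u$ is bounded. Then*
$$\int_{\{u<v\}}H(v)\le\int_{\{u<v\}}H(u).$$
*If moreover $H(v)\ge H(u)+\delta\omega^n$ on $\{u<v\}$ for some $\delta>0$, then $v\le u$.*

*Proof.* By (1),
$$\int_{\{u<v-\varepsilon\}}H(v)+\int_{\{u>v-\varepsilon\}}H(u)\le M(\max(u,v-\varepsilon))\le M(u).$$
Since $H(u)$ does not charge $\{u=-\infty\}$, this gives $\int_{\{u<v-\varepsilon\}}H(v)\le\int_{\{u<v\}}H(u)$. Let $\varepsilon\to0$. Under the additional hypothesis, $\{u<v\}$ must have volume zero, so it is empty by (F1). ∎

The next proof is a version of the rescaling argument of [Lu21].

**Lemma 5 (monotonicity).** *If $u\preceq v$, then $M(u)\le M(v)$.*

*Proof.* We may assume $u\le v\le0$. Fix $0<t<1$ and put $w=(1-t)v^k-tk$. Since $-k\le w\le-tk$,
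$$\{u>-tk\}\subset\{w<u\}\subset\{v>-k\}.$$
By (3), $H(w)-(1-t)^mH(v^k)$ is a positive measure of mass $1-(1-t)^m\le mt$. As $w$ is bounded, Lemma 4 and (2) give
$$\int_{\{u>-tk\}}H(u)\le\int_{\{v>-k\}}H(w)\le M(v)+mt.$$
Let $k\to\infty$ and then $t\to0$. ∎

**Lemma 6 (limits of subsolutions).** *Let $\mu$ be non-polar. If $u_j\in\mathcal S$, $u_j\le0$, $H(u_j)\ge\mu$, and $u_j\to u\in\mathcal S$ in $L^1$, then $H(u)\ge\mu$.*

*Proof.* Each difference $u_i-u_j$ is finite $\mu$-a.e., and only countably many of its level sets have positive measure. Subtracting successively from each $u_j$ a suitable constant in $(0,1/j)$, we may therefore assume $\mu(\{u_i=u_j\})=0$ for $i\ne j$.

Put $v_{j,l}=\max(u_j,\dots,u_l)$. At $\mu$-almost every point exactly one function attains this maximum, so $H(v_{j,l})\ge\mu$ by (1). By (2),
$$H(v_{j,l}^k)\ge\mathbf 1_{\{v_{j,l}>-k\}}\,\mu .$$
By (F2), as $l\to\infty$ the functions $v_{j,l}$ increase to $U_j\ge u$ outside a polar set. Hence (F3) gives $H(U_j^k)\ge\mathbf 1_{\{u>-k\}}\mu$. Letting $j\to\infty$, we get $H(u^k)\ge\mathbf 1_{\{u>-k\}}\mu$. Restrict to $\{u>-k\}$ and let $k\to\infty$, using $\mu(\{u=-\infty\})=0$. ∎

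## 3. Proof of Proposition 3

Since $\mu(X)<M(\psi)$, we can fix $s>0$ such that
$$\delta:=\int_{\{\psi>-s\}}H(\psi)-\mu(X)>0 .$$
Let $k>s$ be an integer. By (2), the measure $\mathbf 1_{\{\psi\le-s\}}H(\psi^k)$ has mass $1-\mu(X)-\delta$. So (F5) provides $u_k\in\mathcal S$ with
$$H(u_k)=\mu+\mathbf 1_{\{\psi\le-s\}}H(\psi^k)+\delta\,\omega^n,\qquad \sup_Xu_k=-s.\tag{4}$$
The normalization forces $\{\psi^k<u_k\}\subset\{\psi\le-s\}$. Therefore
$$H(u_k)\ge H(\psi^k)+\delta\omega^n\quad\text{on }\{\psi^k<u_k\}.$$
As $\psi^k$ is bounded, Lemma 4 gives $u_k\le\psi^k$.

By (F1), a subsequence of $(u_k)$ converges in $L^1$ to some $u\in\mathcal S$, and $u\le\psi$. By Lemma 6, $H(u)\ge\mu$. ∎

## 4. Proof of Theorem 1

**Existence.** Apply Proposition 3 to $\phi$ and $(1-1/j)\mu$, and add a constant. This gives $u_j\in\mathcal S$ with
$$u_j\preceq\phi,\qquad\sup_Xu_j=0,\qquad H(u_j)\ge(1-1/j)\mu .$$
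By the definition of $P[\phi]$, we have $u_j\le P[\phi]=\phi$. By (F1), a subsequence converges in $L^1$ to some $u\in\mathcal S$ with $\sup_Xu=0$ and $u\le\phi$. Lemma 6, applied to its tails, gives $H(u)\ge(1-1/j)\mu$ for every $j$. Thus $H(u)\ge\mu$. By Lemma 5, $M(u)\le M(\phi)=\mu(X)$. Hence $H(u)=\mu$ and $u\in\mathcal E_\phi$.

**Uniqueness.** Let $u,v\in\mathcal E_\phi$ satisfy $H(u)=H(v)=\mu$. By (F1), it suffices to show that $u-v$ is a.e. constant. Suppose it is not. After adding a constant to $v$, the sets $\{u<v\}$ and $\{v<u\}$ both have positive volume. They are disjoint and $\mu(X)>0$. So, exchanging $u$ and $v$ if necessary, the set $A=\{u<v\}$ satisfies $\mu(A)<\mu(X)=M(v)$.

Fix $0<\delta<M(v)-\mu(A)$. Proposition 3 gives $w\in\mathcal S$ with
$$w\le v,\qquad H(w)\ge\mathbf 1_A\mu+\delta\omega^n .$$
For $0<t<1$ put $v_t=(1-t)v+tw$. Both $H(v)$ and $H(w)$ dominate $\mathbf 1_A\mu$. By (F4), so does every mixed product of $v$ and $w$. Hence (3) gives
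$$H(v_t)\ge\mathbf 1_A\mu+t^m\delta\,\omega^n .$$
Since $v_t\le v$, we have $\{u<v_t\}\subset A$. Thus $H(v_t)\ge H(u)+t^m\delta\omega^n$ on $\{u<v_t\}$.

For every $\varepsilon>0$ we have $\max(u,v_t-\varepsilon)\preceq\phi$, so by Lemma 5 its mass is at most $M(\phi)=M(u)$. Lemma 4 therefore gives $v_t\le u$. Letting $t\to0$, we obtain $v\le u$ wherever $w$ is finite, hence a.e. This contradicts the fact that $A$ has positive volume. ∎

## 5. Proof of Theorem 2

**(a)** We use the usual polarization argument [DDL18]. Suppose first that $u_p\preceq v_p\preceq u_p$ for all $p$. By Lemma 5,
$$M\Big(\sum t_pu_p\Big)=M\Big(\sum t_pv_p\Big)\qquad\text{whenever }t_p\ge0,\ \sum t_p=1 .$$
By (3), both sides are given by homogeneous polynomials of degree $m$ in $t$. These agree on the simplex, so they coincide. Comparing the coefficients of $t_1\cdots t_m$ gives $M(u_1,\dots,u_m)=M(v_1,\dots,v_m)$.

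In general, this case applies to $\max(u_p,v_p-k)$ and $v_p$. With (1), it gives
$$M(v_1,\dots,v_m)\ge\int_{\bigcap_p\{u_p>v_p-k\}}H(u_1,\dots,u_m).$$
As $k\to\infty$, the right side increases to $M(u_1,\dots,u_m)$.

**(b)** We may assume that every $M(u_p)$ is positive. Let $0<c_p<M(u_p)$. Proposition 3 gives $w_p\le u_p$ with $H(w_p)\ge c_p\omega^n$. By (a) and (F4),
$$M(u_1,\dots,u_m)\ge M(w_1,\dots,w_m)\ge(c_1\cdots c_m)^{1/m}.$$
Let $c_p\uparrow M(u_p)$. ∎

## Appendix. The unconstrained equation

The proofs above are complete with (F5) quoted from [LN15], where it is proved variationally. To show that no energy theory is concealed in that citation, we derive (F5) from (F1)–(F3) and the following theorem.

> **Smooth case** [DK17]. Every smooth positive volume form of mass $1$ equals $H(u)$ for some smooth $u\in\mathcal S$.

We follow Cegrell's approximation scheme [Ceg98] (see also [GZ07]), with the heat semigroup in place of convolution and truncation in place of energy bounds.

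**Step 1: regularization.** Let $\nu$ be a non-polar probability measure. The operator $\Delta f=(dd^cf\wedge\omega^{n-1})/\omega^n$ is a positive multiple of the Laplace–Beltrami operator. Its heat semigroup $T_t=e^{t\Delta}$ has a smooth, positive, symmetric kernel. The measures $\nu_j=T_{1/j}\nu$ are smooth positive volume forms of mass $1$, and $\nu_j\to\nu$ weakly.

If $f\in\mathcal S$ is bounded, then $\Delta f\ge-1$, so $\partial_tT_tf\ge-1$. Hence $f\le T_tf+t$ a.e., and then everywhere by (F1) and the continuity of $T_tf$. By symmetry of the kernel,
$$\int f\,d\nu_j\ge\int f\,d\nu-\frac1j.\tag{5}$$

**Step 2: convergence of integrals.** *If $f_j\in\mathcal S$ are uniformly bounded and converge in $L^1$ to $f\in\mathcal S$, then $\int f_j\,d\nu_j\to\int f\,d\nu$. The same holds with $(\nu_j)$ replaced by a subsequence.*

Let $g$ be a weak cluster point of $(f_j)$ in $L^2(\nu)$. By Mazur's lemma, there are convex combinations $g_j$ of $\{f_i:i\ge j\}$ that converge to $g$ in $L^2(\nu)$ and, after extraction, $\nu$-a.e. They lie in $\mathcal S$ and converge to $f$ in $L^1(\omega^n)$. As $\nu$ is non-polar, (F2) gives $f=\limsup g_j=g$ $\nu$-a.e. Thus $\int f_j\,d\nu\to\int f\,d\nu$, and (5) gives $\liminf\int f_j\,d\nu_j\ge\int f\,d\nu$.

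Conversely, $F_l=(\sup_{i\ge l}f_i)^*$ is bounded and upper semicontinuous, so
$$\limsup_j\int f_j\,d\nu_j\le\limsup_j\int F_l\,d\nu_j\le\int F_l\,d\nu .$$
The last integral decreases to $\int f\,d\nu$ as $l\to\infty$.

**Step 3: the limit.** By the smooth case, there are $u_j\in\mathcal S$ with $H(u_j)=\nu_j$ and $\sup_Xu_j=0$. After extraction, $u_j\to u\in\mathcal S$ in $L^1$.

Fix $k$, and put $f_j=u_j^k$ and $F_j=(\sup_{i\ge j}f_i)^*$. Both sequences converge to $u^k$ in $L^1$, so Step 2 gives $\int(F_j-f_j)\,d\nu_j\to0$. Passing to a subsequence of the triples $(\nu_j,f_j,F_j)$, we may assume that this integral is at most $4^{-j}$. Define
$$z_j=\max(f_j,F_j-2^{-j})+2^{1-j}.$$
Then $F_j+2^{-j}\le z_j\le F_j+2^{1-j}$, so $z_j$ decreases to $u^k$. By (1), $H(z_j)=\nu_j$ outside the set
$$B_j=\{F_j-f_j\ge2^{-j}\}\cup\{f_j=-k\}.$$
Chebyshev's inequality and Step 2 give
$$\nu_j(B_j)\le2^{-j}+\frac1k\int(-f_j)\,d\nu_j\ \longrightarrow\ \eta_k:=\int\min(-u/k,\,1)\,d\nu .$$
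By (F3), it follows that
$$\int\chi\,H(u^k)\ge\int\chi\,d\nu-\eta_k$$
for every continuous $\chi:X\to[0,1]$. By regularity of the measures, this extends to indicator functions of Borel sets. With (2), we obtain for every Borel set $E$
$$\int_EH(u)\ge\nu\big(E\cap\{u>-k\}\big)-\eta_k .$$
Since $u$ is finite $\nu$-a.e., $\eta_k\to0$ by dominated convergence. Hence $H(u)\ge\nu$. As $M(u)\le1=\nu(X)$, we conclude that $H(u)=\nu$. ∎
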